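# The exact price of truthfulness in linear regression: weighted and composite quantile fits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Least squares can be manipulated when each response is supplied by a participant who cares about the fitted value at his or her own design point. Chen, Podimata, Procaccia and Shah (2018) showed that the best factor within which a strategyproof estimator can approximate the least residual sum of squares lies between $2$ and the sample size, and left the gap open. We prove that, with $p$ coefficients, the answer is exactly $p+1$. It is attained by median regression weighted by the square roots of the leverages, and randomization cannot improve it when the participants have squared-error costs. For absolute-error costs, we remove the dependence on the dimension. A partial pooling of many quantile fits is truthful in expectation and has factor $2-1/(\lceil p/2\rceil+1)$, and no truthful estimator does better. We also find the exact factor for costs whose slopes lie in a given interval, and we extend both estimators to penalized semiparametric models. Both run in polynomial time and use no payments.

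## 1. Introduction

The responses in a regression are sometimes reported by people who are affected by the fit, as when retailers report demand that will be used to set their own deliveries. Such participants have a reason to misreport, and it is natural to ask how much accuracy must be given up to remove that reason.

Let $X$ be a publicly known $n\times p$ matrix of rank $p$, with rows $x_1^T,\ldots,x_n^T$. Participant $i$ privately knows $y_i\in\mathbb R$ and may report any real number. An estimator $\hat\beta$, possibly randomized and possibly depending on $X$, is computed from the reports. The participant then bears the cost $u(y_i-x_i^T\hat\beta)$. The function $u$ is *single-peaked*, meaning strictly decreasing on $(-\infty,0]$ and strictly increasing on $[0,\infty)$. The estimator is *truthful for $u$* if

$$
E\,u\{y_i-x_i^T\hat\beta(y)\}\le E\,u\{y_i-x_i^T\hat\beta(y_i',y_{-i})\}\qquad\text{for all } i,\ y,\ y_i'. \tag{1.1}
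$$

Expectations refer only to the estimator's own randomization. A deterministic estimator that is truthful for every single-peaked $u$ is called *strategyproof*. The *approximation factor* $R(\hat\beta)$ is the smallest $R$ such that

$$
E\|y-X\hat\beta(y)\|^2\le R\,\min_\beta\|y-X\beta\|^2\qquad\text{for all } y\in\mathbb R^n. \tag{1.2}
$$

Its reciprocal is a worst-case efficiency relative to least squares.

Moulin [14] characterized the strategyproof rules for the model with only an intercept. In that model, Feldman and Wilf [6] showed that the best factor is $2$ for deterministic rules and $3/2$ for randomized rules with absolute-error costs. Perote and Perote-Peña [15] began the study of strategyproof simple regression. Dekel, Fischer and Procaccia [3] proved that least absolute deviations (LAD) regression is strategyproof, even against coalitions. Chen, Podimata, Procaccia and Shah [1] extended this to weighted and regularized versions and introduced the criterion (1.2). They proved that LAD has factor at most $n$, and that on some designs no strategyproof estimator has factor below $2$. To our knowledge, these have remained the best bounds for strategyproof estimators, even when fitting a straight line. Payments, which we do not allow, are used in a different model by Cummings, Ioannidis and Ligett [2].

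We close this gap and solve the corresponding randomized problem. The results concern (a) deterministic estimators based on one weighted quantile fit; (b) randomized estimators that pool many quantile fits; and (c) penalized versions of both.

In Section 2, we show that a suitably weighted median regression has factor at most $p+1$ on every design. We also prove a matching lower bound, which holds even for randomized estimators that need only be truthful for squared error.

Section 3 has a parallel in composite quantile regression, due to Zou and Yuan [16] and developed for semiparametric models by Kai, Li and Zou [10]. Their observation is that a single quantile fit can be very inefficient, while a pool of many such fits has an efficiency relative to least squares that is bounded below by a universal constant. The same happens under (1.2), with one new obstacle: complete pooling destroys truthfulness. We determine how much pooling truthfulness permits, and show that pooling exactly that much is optimal. For absolute-error costs, the worst-case efficiency rises from $1/(p+1)$ to more than $50\%$ in every dimension.

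Section 4 treats quadratic penalties, where effective degrees of freedom take the place of $p$. Section 5 contains examples, and Section 6 discusses what remains open. All proofs are in Section 7.

## 2. Strategyproof quantile regression

Write $H=X(X^TX)^{-1}X^T$, and let $h_i=H_{ii}$ be the leverages, so that $\sum_ih_i=p$. Let $\hat\beta_{\rm LS}$ be the least-squares estimator and $e=(I-H)y$ its residual vector.

Let $\rho_\alpha(r)=r\{\alpha-I(r<0)\}$ be the check loss of Koenker and Bassett [11], with $0<\alpha<1$. Fix weights $w_i\ge0$ and a convex function $J$ on $\mathbb R^p$, none of which depends on the reports, and put

$$
L_y(\beta)=\sum_{i=1}^n w_i\rho_\alpha(y_i-x_i^T\beta)+J(\beta). \tag{2.1}
$$

The *weighted quantile fit* is the minimizer of $L_y$ with the smallest Euclidean norm. We take $J=0$ until Section 4. In that case $L_y$ is piecewise linear and bounded below, so minimizers exist.

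**Theorem 2.1.** *Suppose that $L_y$ attains its minimum for every $y$.*

*(a) If a coalition changes its reports and none of its members, whatever their single-peaked costs, is made worse off, then the weighted quantile fit is unchanged. In particular, the fit is strategyproof.*

*(b) For each $i$ and $y_{-i}$, there are $-\infty\le a_i\le b_i\le\infty$ such that the fitted value at $x_i$ is the projection of $y_i$ onto $[a_i,b_i]$.*

At $\alpha=1/2$, strategyproofness against coalitions is due to [3] and [1]. We include a proof along the same lines, since we need part (b) and use other levels in an illustration.

Theorem 2.1 leaves the weights free. It is usual in robust statistics to give less weight to points of high leverage, but (1.2) calls for the opposite. Define

$$
\hat\beta_{\rm W}=\operatorname*{argmin}_\beta\ \sum_{i=1}^n h_i^{1/2}\,|y_i-x_i^T\beta|, \tag{2.2}
$$

with the same rule for ties. The minimizers are found by linear programming.

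**Theorem 2.2.** *On every design, $\hat\beta_{\rm W}$ is strategyproof and $R(\hat\beta_{\rm W})\le p+1$.*

**Theorem 2.3.** *For every $p\ge1$, there is a design $X^\circ$ with $p$ columns, including an intercept, and at most $p+4$ rows, with the following property. Every estimator on $X^\circ$, randomized or not, that is truthful for $u(r)=r^2$ has $R(\hat\beta)\ge p+1$.*

Theorem 2.3 covers strategyproof estimators and lotteries over them. Hence the best factor that can be guaranteed over all designs with $p$ columns is exactly $p+1$. With $d$ covariates and an intercept, it is $d+2$.

**Remark 1.** The obstruction is easy to see for a strategyproof estimator. Let $n=p+1$, and let the columns of $X$ span the vectors whose coordinates sum to zero. If $\sum_iy_i=1$, some participant has a positive residual. Raising that participant's report by $t>0$ cannot move his or her fitted value, since a move in either direction would be a profitable manipulation for some single-peaked cost. The residual sum of squares is then at least $t^2$, whereas its minimum is $(1+t)^2/(p+1)$. Letting $t\to\infty$ gives $R\ge p+1$. Theorem 2.3 needs a different argument, because it permits randomization and assumes truthfulness for only one cost.

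**Remark 2.** The constant $p+1$ also occurs in volume sampling. Dereziński and Warmuth [4] proved that interpolating $p$ observations, chosen with probability proportional to their squared determinant, gives (1.2) with $R=p+1$. Read as a mechanism, their procedure is a lottery over strategyproof fits. Theorem 2.2 reaches the same constant without randomization.

## 3. Truthful composite quantile regression

We now restrict the costs. For $\tau\in[1/2,1)$, let $\mathcal U_\tau$ consist of the functions $u$ with $u(0)=0$ such that

$$
(1-\tau)(r'-r)\le u(\sigma r')-u(\sigma r)\le\tau(r'-r)\qquad(0\le r<r',\ \sigma=\pm1).
$$

Rescaling a cost does not affect (1.1), so this class describes all costs whose slopes vary by a factor of at most $\tau/(1-\tau)$. It contains $\rho_\tau$ and $\rho_{1-\tau}$, and $\mathcal U_{1/2}$ consists of the absolute error $|r|/2$ alone. We say that an estimator is truthful for $\mathcal U_\tau$ if it is truthful for every member of the class.

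In [10], quantile fits are pooled by adding their losses and by averaging their intercepts. We pool by averaging the fits themselves. Let $(\omega,T)$ be a pair of random variables with finitely many values, whose law does not depend on the reports. Each value of $\omega$ specifies a weighted quantile fit $\hat\beta_\omega$. The *composite estimator* draws $T$ and releases

$$
\hat\beta_T=E(\hat\beta_\omega\mid T). \tag{3.1}
$$

The variable $T$ controls the amount of pooling. If $T=\omega$, there is none. If $T$ is constant, all the fits are averaged.

Call participant $i$ *active* in the fit $\omega$ if $y_i$ lies in the interior of the interval given by Theorem 2.1(b) for that fit. Put $\pi_i=P(i\text{ is active in }\omega\mid T)$.

**Theorem 3.1.** *If $P(\pi_i=1)\ge\tau E\pi_i$ for every $i$ and every vector of reports, then $\hat\beta_T$ is truthful for $\mathcal U_\tau$.*

Thus a participant's influence may be spread over a pool, provided that a fraction $\tau$ of it is exercised in outcomes that reproduce the report exactly. In those outcomes a lie is sure to hurt.

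For example, take the regression quantiles at the levels $k/(q+1)$, $k=1,\ldots,q$. Release a uniformly chosen one with probability $\tau$, and their average otherwise. By Theorem 3.1, this is truthful for $\mathcal U_\tau$. Such an all-or-nothing scheme cannot remove the dimension, however, because Theorem 2.3 applies to the part that is not pooled. We need to pool in every outcome.

For a set $B$ of $p$ observations with $\det X_B\ne0$, the weights $w_i=I(i\in B)$ give, at any quantile level, the *elemental fit* $\hat\beta_B=X_B^{-1}y_B$. Put

$$
N_\tau=1+(1-\tau)p,\qquad m=\lfloor N_\tau\rfloor .
$$

Our estimator is constructed in three steps.

1. Draw $B$ with probability $(\det X_B)^2/\det(X^TX)$.
2. Independently of $B$, let $K=p+1-m$ with probability $m+1-N_\tau$, and $K=p-m$ otherwise, so that $EK=\tau p$. Draw a uniformly random subset $S\subseteq B$ of size $K$.
3. Release $\hat\beta_{\rm C}=E(\hat\beta_B\mid S)$.

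This is (3.1) with $\omega=B$ and $T=S$. The pool may contain exponentially many fits, but Lemma 7.1 shows that their average has a closed form:

$$
\hat\beta_{\rm C}=\operatorname*{argmin}_\beta\{\|y-X\beta\|^2:\ x_i^T\beta=y_i\text{ for all }i\in S\}. \tag{3.2}
$$

The set $B$ is a determinantal sample with projection kernel $H$, and it can be drawn in polynomial time [8]. Hence $\hat\beta_{\rm C}$ can be computed in polynomial time.

Define

$$
R(p,\tau)=(p+1)\,\frac{2m+1-N_\tau}{m(m+1)}. \tag{3.3}
$$

**Theorem 3.2.** *On every design, $\hat\beta_{\rm C}$ is truthful for $\mathcal U_\tau$, satisfies $E\hat\beta_{\rm C}=\hat\beta_{\rm LS}$, and has $R(\hat\beta_{\rm C})\le R(p,\tau)$. Moreover,*

$$
\frac{p+1}{1+(1-\tau)p}\le R(p,\tau)\le\frac{1-\tau^{p+1}}{1-\tau}<\frac1{1-\tau}. \tag{3.4}
$$

**Theorem 3.3.** *On the design $X^\circ$ of Theorem 2.3, every estimator that is truthful for $\rho_\tau$ and $\rho_{1-\tau}$ has $R(\hat\beta)\ge R(p,\tau)$.*

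The composite estimator is therefore optimal in the worst case over designs, for every $p$ and $\tau$. The comparison is with all randomized estimators, and not only those of the form (3.1). For absolute-error costs, the optimal factor is

$$
R(p,1/2)=2-\frac1{\lceil p/2\rceil+1}. \tag{3.5}
$$

**Remark 3.** For fixed $p$, we have $R(p,\tau)\to p+1$ as $\tau\to1$, which recovers the constant of Section 2. For fixed $\tau$, we have $R(p,\tau)\to1/(1-\tau)$ as $p\to\infty$. The factor is thus bounded in the dimension whenever the ratio of the largest to the smallest slope of the costs is bounded.

## 4. Penalized and semiparametric models

Many semiparametric fits minimize a criterion of the form

$$
Q(\beta)=\|y-X\beta\|^2+\beta^T\Omega\beta,
$$

where $\Omega$ is a fixed positive semidefinite matrix. Examples include ridge regression, smoothing splines and penalized spline fits of the varying-coefficient partially linear model in [10]. In this section we allow $p>n$ and assume only that $X^TX+\Omega$ is invertible.

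Let $A=X(X^TX+\Omega)^{-1}X^T$ be the smoother matrix and $\mathrm{df}=\operatorname{tr}A$. Let $\hat\beta_{\rm PW}$ be the minimizer of smallest norm of

$$
\sum_{i=1}^nA_{ii}^{1/2}|y_i-x_i^T\beta|+(\beta^T\Omega\beta)^{1/2}. \tag{4.1}
$$

Let $\hat\beta_{\rm PC}$ be the composite estimator applied after the rows of $\Omega^{1/2}$ have been appended to $X$, with responses fixed at zero.

**Theorem 4.1.** *For every $y$, the following hold.*

*(a) $\hat\beta_{\rm PW}$ is strategyproof and $Q(\hat\beta_{\rm PW})\le(\mathrm{df}+2)\min Q$.*

*(b) $\hat\beta_{\rm PC}$ is truthful for $\mathcal U_\tau$ and $EQ(\hat\beta_{\rm PC})\le(1-\tau)^{-1}\min Q$.*

Neither bound involves the number of basis functions. Taking $\Omega=0$ shows that the first cannot be lowered by more than $1$, and that the constant in the second cannot be lowered uniformly in $p$.

## 5. Examples

Table 1 lists some optimal factors. All entries are computed from the theorems.

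**Table 1.** *Optimal approximation factors, in the worst case over designs*

| Requirement | $p=1$ | $p=2$ | $p=3$ | $p=5$ | $p=10$ | $p\to\infty$ |
|---|---|---|---|---|---|---|
| Strategyproof, or truthful for squared error | 2 | 3 | 4 | 6 | 11 | $\infty$ |
| Truthful for $\mathcal U_{3/4}$ | 7/4 | 9/4 | 5/2 | 11/4 | 77/24 | 4 |
| Truthful for absolute error | 3/2 | 3/2 | 5/3 | 7/4 | 11/6 | 2 |

**Example 1.** The weights in (2.2) are essential. Take $p=1$, $x_1=\cdots=x_{n-1}=1$ and $x_n=M\in(0,n-1)$, with $y=(0,\ldots,0,M)^T$. LAD returns $0$, and the ratio in (1.2) equals $1+M^2/(n-1)$. This tends to $n$ as $M\uparrow n-1$. By contrast, $\hat\beta_{\rm W}$ is a median of the slopes $y_i/x_i$ with weights $x_i^2$, and its factor is at most $2$.

**Example 2.** With only an intercept, the elemental fits are the order statistics, that is, the sample quantiles at the levels $k/(n+1)$. Their average is the sample mean. For $\tau=1/2$, the composite estimator tosses a fair coin between this average and a random order statistic. This is the rule of Feldman and Wilf [6], whose results are the case $p=1$ of the first and last rows of Table 1.

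**Example 3.** For a straight line with absolute-error costs, $p=2$ and $K=1$. The composite estimator picks observation $i$ with probability $h_i/2$ and returns the least-squares line constrained to pass through it. Its factor is at most $3/2$. The best factor that a strategyproof rule can guarantee for this problem is $3$.

## 6. Discussion

Our results settle the worst case over designs with a given number of coefficients. Particular designs can be easier. A one-way layout, for instance, allows the factor $2$ by taking a median in each group. We do not know the optimal factor as a function of $X$.

The criterion (1.2) measures fit to the responses and assumes no sampling model. It should not be confused with asymptotic relative efficiency. In particular, $\hat\beta_{\rm C}$ interpolates randomly chosen observations, so its randomization does not vanish as $n$ grows with $p$ fixed. Finding the best sampling variance compatible with truthfulness is a separate problem.

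Finally, we have assumed that each participant controls one response. Theorem 2.1 protects the deterministic estimators against coalitions, whereas Theorem 3.1 concerns individual deviations only. It would be useful to know whether partial pooling also helps in the model of [3], where one participant controls several responses and adds up their costs.

## 7. Proofs

Estimators are assumed Borel measurable, and randomized estimators are Markov kernels. For a set $S$ of observations, $H_{SS}$ is the corresponding principal submatrix of $H$, and $H_{\cdot S}$ consists of the corresponding columns. The determinant of the empty matrix is $1$.

We first establish three lemmas. The first is a constrained form of Jacobi's representation [9] of least squares as an average of elemental fits.

**Lemma 7.1.** *Let $B$ be drawn as in Section 3, and let $S$ be a fixed set. Then $P(B\supseteq S)=\det H_{SS}$. If this probability is positive, then $E(\hat\beta_B\mid B\supseteq S)$ is the minimizer in (3.2), and its vector of fitted values is*

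$$
Hy+H_{\cdot S}H_{SS}^{-1}e_S. \tag{7.1}
$$

**Proof.** For $t>0$, let $W$ be diagonal, with entries $1+t$ on $S$ and $1$ elsewhere. The Cauchy–Binet formula gives

$$
E(1+t)^{|B\cap S|}=\frac{\det(X^TWX)}{\det(X^TX)}=\det(I+tH_{SS}).
$$

Comparing the coefficients of $t^{|S|}$ proves the first assertion.

Let $\hat\beta_t=(X^TWX)^{-1}X^TWy$. Apply Cramer's rule, and then the Cauchy–Binet formula to the numerator and the denominator. This yields

$$
\hat\beta_t=\frac{E\{(1+t)^{|B\cap S|}\hat\beta_B\}}{E(1+t)^{|B\cap S|}}\longrightarrow E(\hat\beta_B\mid B\supseteq S)\qquad(t\to\infty).
$$

On the other hand, $v=X\hat\beta_t-Hy$ minimizes $\|v\|^2+t\|e_S-v_S\|^2$ over the column space of $X$. Hence $v=H_{\cdot S}(H_{SS}+t^{-1}I)^{-1}e_S$, and letting $t\to\infty$ gives (7.1). The limit $H_{\cdot S}H_{SS}^{-1}e_S$ is the shortest vector $v$ in the column space with $v_S=e_S$. This identifies (7.1) with the solution of (3.2). ∎

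Next we construct $X^\circ$. Choose integers $a_0,\ldots,a_p$ with sum zero, as follows. If $p$ is odd, take $a_j=(-1)^j$. If $p$ is even, take $a_0=-2$, $a_1=a_2=1$ and $a_j=(-1)^j$ for $j\ge3$. Let $G$ be a $(p+1)\times p$ matrix whose columns form a basis of $a^\perp$, the first column being all ones. Form $X^\circ$ by repeating the row $g_j^T$ of $G$ exactly $a_j^2$ times. It has $p+1$ or $p+4$ rows.

Write $\delta_j$ for the $j$th unit vector of $\mathbb R^{p+1}$, and $s(z)=\sum_jz_j$. In the next two lemmas, $u$ is either $r^2$ or $\rho_\tau$.

**Lemma 7.2.** *Let $\hat\beta$ be an estimator on $X^\circ$ with factor $R<\infty$ that is truthful for $u(r)$ and for $u(-r)$. Then there are random vectors $r(z)\in\mathbb R^{p+1}$, with laws measurable in $z\in\mathbb R^{p+1}$, such that*

$$
\sum_jr_j(z)=s(z),\qquad E\|r(z)\|^2\le\frac{R\,s(z)^2}{p+1}, \tag{7.2}
$$

*and*

$$
E\,u\{r_j(z-t\delta_j)\}\le E\,u\{r_j(z)-t\}\qquad\text{for all } j,\ z,\ t. \tag{7.3}
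$$

**Proof.** Let every participant with row $g_j^T$ report $z_j/a_j$, and put $r_j(z)=z_j-a_jg_j^T\hat\beta$. Since $a^TG=0$, these numbers sum to $s(z)$. The residual sum of squares equals $\|r(z)\|^2$. As the coefficient vector varies, $r(z)$ ranges over all vectors with sum $s(z)$. The least residual sum of squares is therefore $s(z)^2/(p+1)$, and (7.2) follows.

For (7.3), suppose that the true response of everyone in group $j$ is $(z_j-t)/a_j$. Give them all the cost $r\mapsto u(a_jr)$, which is a positive multiple of $u(r)$ or $u(-r)$. Starting from the reports $z_j/a_j$, switch the members to the truth one at a time, as in [12]. They have the same fitted value and hence the same expected cost. By (1.1), no switch increases this cost. Its initial and final values are the right and left sides of (7.3), respectively. ∎

The third lemma is an integrated envelope inequality (compare [13]). It averages over location and scale, so that no equivariance or smoothness has to be assumed of the estimator. Let $u'_-$ be the left derivative of $u$. Let $\kappa$ be the degree of homogeneity of $u$, so that $\kappa=2$ for $r^2$ and $\kappa=1$ for $\rho_\tau$.

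**Lemma 7.3.** *Suppose that (7.2) and (7.3) hold. For every $\eta>0$, there is a random vector $Z\in\mathbb R^{p+1}$ with*

$$
\sum_jZ_j=1,\qquad E\|Z\|^2\le\frac R{p+1},\qquad E\sum_j\{u'_-(Z_j)-\kappa\,u(Z_j)\}\le\eta. \tag{7.4}
$$

**Proof.** Put $c_j(z)=E\,u\{r_j(z)\}$. By (7.2), this function is locally bounded. Let $g\ge0$ be smooth with compact support. Multiply (7.3) by $g(z)$, integrate, and change variables on the left. For $t>0$ we obtain

$$
\int c_j(z)\,\frac{g(z+t\delta_j)-g(z)}t\,dz\le\int g(z)\,E\,\frac{u\{r_j(z)-t\}-u\{r_j(z)\}}t\,dz.
$$

For $t\le1$, the quotient inside the expectation is at most $1+2|r_j(z)|$ in absolute value. Dominated convergence as $t\downarrow0$ gives

$$
\int c_j\,\partial_jg\,dz\le-\int g(z)\,E\,u'_-\{r_j(z)\}\,dz. \tag{7.5}
$$

Write $z=s\mathbf 1/(p+1)+\zeta$, where $s=s(z)$ and $\zeta\in\mathbf 1^\perp$. Lebesgue measure is a constant multiple of $ds\,d\zeta$, and the constant cancels in (7.5). Choose smooth, compactly supported probability densities $\varphi$ on $\mathbb R$ and $\chi$ on $\mathbf 1^\perp$. Put $\varphi_D(t)=D^{-1}\varphi(t/D)$ and $\chi_\varepsilon(\zeta)=\varepsilon^p\chi(\varepsilon\zeta)$. Take

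$$
g(z)=s^{-\kappa}\varphi_D(\log s)\,\chi_\varepsilon(\zeta)\quad(s>0),\qquad g(z)=0\quad(s\le0).
$$

For $s>0$,

$$
\partial_jg=s^{-\kappa-1}\{\varphi_D'(\log s)-\kappa\varphi_D(\log s)\}\chi_\varepsilon(\zeta)+s^{-\kappa}\varphi_D(\log s)\,\langle\nabla\chi_\varepsilon(\zeta),\delta_j\rangle, \tag{7.6}
$$

where the gradient is taken within $\mathbf 1^\perp$.

Now draw $(s,\zeta)$ from the probability density $s^{-1}\varphi_D(\log s)\chi_\varepsilon(\zeta)$, run the estimator, and set $Z=r(z)/s$. The first two assertions in (7.4) follow from (7.2). Also by (7.2), there is a finite $M$ such that $\sum_jc_j(z)\le Ms^\kappa$ whenever $s>0$.

Sum (7.5) over $j$. Since $u'_-(sZ_j)=s^{\kappa-1}u'_-(Z_j)$, the right side becomes $-E\sum_ju'_-(Z_j)$. Since $u(sZ_j)=s^\kappa u(Z_j)$, the term in (7.6) containing $-\kappa\varphi_D$ contributes $-\kappa E\sum_ju(Z_j)$ to the left side. The other two terms contribute, in absolute value, at most

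$$
\frac{M\|\varphi'\|_1}{D}+M\varepsilon\|\nabla\chi\|_1\int_0^\infty\varphi_D(\log s)\,ds.
$$

This is less than $\eta$ if we first take $D$ large and then take $\varepsilon$ small. ∎

**Proof of Theorem 2.1.** Let $\beta$ and $\beta'$ be the fits at $y$ and $y'$, where $y'$ differs from $y$ only on a set $C$. Put $r_i=y_i-x_i^T\beta$ and $\Delta_i=x_i^T(\beta'-\beta)$. We claim that $\beta'=\beta$ whenever

$$
\text{for every } i\in C,\quad\text{either }\Delta_i=0\ \text{ or }\ r_i\Delta_i>0. \tag{7.7}
$$

Let $\beta_\theta=\beta+\theta(\beta'-\beta)$, with $\theta\in(0,1)$ so small that $r_i-\theta\Delta_i$ has the sign of $r_i$ for all $i\in C$. For such $i$, condition (7.7) and the subadditivity of $\rho_\alpha$ give

$$
\frac{\rho_\alpha(r_i-\theta\Delta_i)-\rho_\alpha(r_i)}\theta=-\rho_\alpha(\Delta_i)\le\rho_\alpha(y_i'-x_i^T\beta')-\rho_\alpha(y_i'-x_i^T\beta).
$$

The remaining terms of (2.1) are convex and are common to $L_y$ and $L_{y'}$. Therefore

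$$
0\le\theta^{-1}\{L_y(\beta_\theta)-L_y(\beta)\}\le L_{y'}(\beta')-L_{y'}(\beta)\le0.
$$

It follows that $\beta$ minimizes $L_{y'}$ and that $\beta_\theta$ minimizes $L_y$. If $\beta'\ne\beta$, the first fact and the rule for ties give $\|\beta'\|<\|\beta\|$. Then $\|\beta_\theta\|<\|\beta\|$, which contradicts the choice of $\beta$. This proves the claim.

A member of $C$ for whom (7.7) fails is strictly worse off under every single-peaked cost. This proves (a).

For (b), let $f(t)$ be the fitted value at $x_i$ when participant $i$ reports $t$, and put $a_i=\inf f$ and $b_i=\sup f$. Apply the claim with $C=\{i\}$. If $f(t)<t$, no other report yields a larger fitted value, so $f(t)=b_i$. Similarly, $f(t)>t$ implies $f(t)=a_i$. Hence $f(t)$ is the projection of $t$ onto $[a_i,b_i]$. ∎

**Proof of Theorem 2.2.** Strategyproofness follows from Theorem 2.1 with $\alpha=1/2$. Put $r=y-X\hat\beta_{\rm W}$ and $v=e-r$. The vector $v$ lies in the column space of $X$, so $v\perp e$ and

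$$
|v_i|=|(Hv)_i|\le h_i^{1/2}\|v\|.
$$

Using the optimality of $\hat\beta_{\rm W}$ in (2.2), and then the Cauchy–Schwarz inequality, we find

$$
\|v\|^2=-v^Tr\le\|v\|\sum_ih_i^{1/2}|r_i|\le\|v\|\sum_ih_i^{1/2}|e_i|\le\|v\|\,p^{1/2}\|e\|. \tag{7.8}
$$

Thus $\|r\|^2=\|e\|^2+\|v\|^2\le(p+1)\|e\|^2$. ∎

**Proof of Theorem 2.3.** We may assume that $R=R(\hat\beta)$ is finite. Apply Lemmas 7.2 and 7.3 with $u(r)=r^2$. The last inequality in (7.4) reads $2-2E\|Z\|^2\le\eta$. Hence $R/(p+1)\ge1-\eta/2$ for every $\eta>0$. ∎

**Proof of Theorem 3.1.** Fix $i$, the other reports, the true response $y_i$ and a cost $u\in\mathcal U_\tau$. Let $f_T(t)$ be the composite fitted value at $x_i$ when participant $i$ reports $t$. We show that $E\,u\{y_i-f_T(t)\}$ is nondecreasing for $t\ge y_i$. The argument for $t\le y_i$ is symmetric.

The endpoints from Theorem 2.1(b), over all values of $\omega$, divide $[y_i,\infty)$ into finitely many intervals. Let $t_0<t_1$ lie in the closure of one of them. In its interior, the set of fits in which $i$ is active does not change. Hence $f_T$ is affine on $[t_0,t_1]$, with slope $\pi_i$.

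If $\pi_i=1$, then $f_T(t)=t$ on $[t_0,t_1]$. The cost then increases by at least $(1-\tau)(t_1-t_0)$ between $t_0$ and $t_1$. If $\pi_i<1$, the cost decreases by at most $\tau\pi_i(t_1-t_0)$, because $u$ is $\tau$-Lipschitz. The expected increase, divided by $t_1-t_0$, is therefore at least

$$
(1-\tau)P(\pi_i=1)-\tau\{E\pi_i-P(\pi_i=1)\}=P(\pi_i=1)-\tau E\pi_i\ge0.\qquad∎
$$

**Proof of Theorem 3.2.** Participant $i$ is active in the elemental fit $\hat\beta_B$ exactly when $i\in B$. Thus $E\pi_i=P(i\in B)$, and $\pi_i=1$ whenever $i\in S$. Since $EK=\tau p$,

$$
P(\pi_i=1)\ge P(i\in S)=\tau P(i\in B)=\tau E\pi_i.
$$

Theorem 3.1 now gives truthfulness.

Given $K=k$, Lemma 7.1 shows that each set $S$ of size $k$ has probability $\det H_{SS}/\binom pk$. Given $S$, the law of $B$ is its original law conditioned on $B\supseteq S$. The lemma therefore proves (3.2). Applied to the empty set, it also gives $E\hat\beta_{\rm C}=E\hat\beta_B=\hat\beta_{\rm LS}$.

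By (7.1),

$$
\|y-X\hat\beta_{\rm C}\|^2=\|e\|^2+e_S^TH_{SS}^{-1}e_S.
$$

We average the last term by the principal-minor method used for volume sampling in [5, 7]. If $H_{SS}$ is invertible, then

$$
\det(H_{SS})\,e_S^TH_{SS}^{-1}e_S=\det(H_{SS}+e_Se_S^T)-\det H_{SS}.
$$

The right side is nonnegative when $H_{SS}$ is singular as well.

The sum of the $k\times k$ principal minors of a matrix is the $k$th elementary symmetric function of its eigenvalues. Since $He=0$, the eigenvalues of $H+ee^T$, apart from zeros, are $1$ with multiplicity $p$ and $\|e\|^2$. Summing over all sets of size $k\ge1$ gives

$$
E(e_S^TH_{SS}^{-1}e_S\mid K=k)\le\frac{\binom p{k-1}}{\binom pk}\|e\|^2=\frac k{p+1-k}\|e\|^2.
$$

The final bound is trivially valid for $k=0$. Hence

$$
R(\hat\beta_{\rm C})\le(p+1)\,E\frac1{p+1-K}.
$$

For every positive integer $N$, the inequality $(N-m)(N-m-1)\ge0$ is equivalent to

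$$
\frac1N\ge\frac{2m+1-N}{m(m+1)}, \tag{7.9}
$$

with equality at $N=m$ and $N=m+1$. The variable $p+1-K$ takes only these two values and has mean $N_\tau$. Therefore $(p+1)E\{1/(p+1-K)\}=R(p,\tau)$.

Jensen's inequality gives the lower bound in (3.4). For the upper bound, take expectations in (7.9) with $N-1$ binomial with parameters $p$ and $1-\tau$. Then $EN=N_\tau$ and $E(1/N)=(1-\tau^{p+1})/\{(p+1)(1-\tau)\}$. ∎

**Proof of Theorem 3.3.** Again assume that $R=R(\hat\beta)$ is finite. Since $\rho_\tau(-r)=\rho_{1-\tau}(r)$, Lemmas 7.2 and 7.3 apply with $u=\rho_\tau$.

Let $N\ge1$ be the number of positive coordinates of $Z$, and put $\nu=\sum_j\max(-Z_j,0)$. We have $u'_-(r)=I(r>0)-(1-\tau)$ and $\sum_ju(Z_j)=\tau+\nu$. Thus (7.4) gives

$$
E(N-\nu)\le(p+1)(1-\tau)+\tau+\eta=N_\tau+\eta. \tag{7.10}
$$

The positive coordinates of $Z$ sum to $1+\nu$, so $\|Z\|^2\ge(1+\nu)^2/N$. With $\lambda=1/\{m(m+1)\}\le1/2$, we claim that

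$$
\frac{(1+\nu)^2}N+\lambda(N-\nu)\ge(2m+1)\lambda. \tag{7.11}
$$

If $\lambda N\le2$, then $(1+\nu)^2/N\ge1/N+\lambda\nu$, and (7.11) follows from (7.9). If $\lambda N>2$, completing the square gives

$$
\frac{(1+\nu)^2}N-\lambda(1+\nu)\ge-\frac{\lambda^2N}4.
$$

The left side of (7.11) is then at least $\lambda N(1-\lambda/4)\ge7/4$. The right side equals $1/m+1/(m+1)\le3/2$. This proves the claim.

Taking expectations in (7.11), and using (7.4) and (7.10), we obtain

$$
\frac R{p+1}\ge E\|Z\|^2\ge\lambda(2m+1-N_\tau-\eta).
$$

Letting $\eta\downarrow0$ gives $R\ge R(p,\tau)$. ∎

**Proof of Theorem 4.1.** Let $\tilde X$ be $X$ with the rows of $\Omega^{1/2}$ appended, and let $\tilde y$ be $y$ with $p$ zeros appended. Then $\tilde X$ has rank $p$ and $Q(\beta)=\|\tilde y-\tilde X\beta\|^2$. The leverages of its first $n$ rows are the $A_{ii}$. Part (b) is Theorem 3.2 applied to $\tilde X$.

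For (a), note that $A_{ii}>0$ whenever $x_i\ne0$. The criterion (4.1) is therefore coercive, and Theorem 2.1 applies with $J(\beta)=(\beta^T\Omega\beta)^{1/2}$.

Define $e$, $r$ and $v=e-r$ as in the proof of Theorem 2.2, now for the augmented problem and the estimator $\hat\beta_{\rm PW}$. Use the subscript $0$ for the block of appended coordinates. We have $|v_i|\le A_{ii}^{1/2}\|v\|$ for $1\le i\le n$, and $\|v_0\|\le\|v\|$. The argument of (7.8) gives

$$
\|v\|\le\sum_{i=1}^nA_{ii}^{1/2}|r_i|+\|r_0\|\le\sum_{i=1}^nA_{ii}^{1/2}|e_i|+\|e_0\|\le(\mathrm{df}+1)^{1/2}\|e\|.
$$

Hence $Q(\hat\beta_{\rm PW})=\|e\|^2+\|v\|^2\le(\mathrm{df}+2)\min Q$. ∎
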